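\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\pa{\partial}

\begin{document}

\title[Sharp threshold in the incompressible limit]
{A short proof of the sharp threshold in the incompressible limit of a
bistable or monostable porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Mellet showed that, in the incompressible limit of the one-dimensional
porous medium equation with a concave bistable or monostable growth rate, a
critical length separates extinction from invasion. We prove this theorem with
two barriers and the mass balance. The argument uses neither compactness of the
solutions nor the limiting Hele-Shaw problem. It does not use concavity either,
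which settles a question left open in their paper. We also derive their theorem
on traveling waves from one differential identity, with an $O(1/m)$ error bound
for the speed of advancing waves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and its critical length}
This paper concerns the behavior, as $m\to\infty$, of the solutions
$(\rho_m,p_m)$ of
\begin{equation}\label{eq:rho}
\pa_t\rho-\pa_x(\rho\,\pa_x p)=\rho f(p),\qquad
p=P_m(\rho):=\frac{m}{m-1}\rho^{m-1}\qquad\mbox{in }\R\times\R_+ .
\end{equation}
In models of tumor growth, $\rho$ is a cell density, $p$ is the pressure, and
the limit describes an incompressible tissue. We always take $m\geq2$. The
growth rate $f$ is Lipschitz on $[0,\infty)$, and for some $0\leq\alpha<p_M$,
\begin{equation}\label{eq:f}
f(\alpha)=0,\qquad f>0\mbox{ in }(\alpha,p_M),\qquad
f<0\mbox{ in }[0,\alpha)\cup(p_M,\infty).
\end{equation}
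The reaction is {\bf bistable} if $\alpha>0$ and {\bf monostable} if
$\alpha=0$. We extend $f$ by $f(0)$ to negative values and set
$$
F(p):=\int_0^pf(s)\,ds,\qquad A:=\max_{[0,p_M]}|f|,\qquad
K:=\sup_{p>0}\frac{f(p)}p<\infty .
$$
The pressure solves
\begin{equation}\label{eq:p}
\pa_tp=(m-1)\,p\,\big(\pa_{xx}p+f(p)\big)+|\pa_xp|^2 .
\end{equation}
For large $m$ one is therefore led to the stationary problem
\begin{equation}\label{eq:bvp}
u''+f(u)=0,\quad u\geq0\quad\mbox{in }(0,\ell),\qquad u(0)=u(\ell)=0,
\end{equation}
and to the critical length
$$
L_0:=\inf\{\ell>0\,;\ \eqref{eq:bvp}\mbox{ has a solution }u\not\equiv0\},
\qquad\inf\emptyset:=\infty .
$$
When $F(p_M)>0$, this is the length $L_0$ of \cite[Proposition 1.4]{KM}.

\subsection{Known results}
For decreasing $f$, the limit $m\to\infty$ is a well-posed Hele-Shaw problem,
see Perthame, Quir\'os and V\'azquez \cite{PQV} and Kim and Po\v z\'ar
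\cite{KP}. Traveling waves in that setting are studied in \cite{DLP}. In another
direction, thresholds between extinction and propagation as $t\to\infty$ were
obtained by Zlato\v s \cite{Z} for linear diffusion, and in \cite{LZ,DGZ} for
fixed $m>1$.

The incompressible limit under \eqref{eq:f} was analyzed by Kim and Mellet
\cite{KM}. For {\bf concave} $f$ and initial pressure $p_M\chi_{(0,L)}$, they
proved that the limit pressure vanishes if $F(p_M)<0$, and that $L=L_0$ separates
extinction from invasion if $F(p_M)>0$ \cite[Theorem 1.5]{KM}. Their proof, the
only one we know of, first passes to the limit. It combines estimates uniform in
$m$, compensated compactness, an elliptic equation for the limit pressure at
almost every time, and Perron's method for \eqref{eq:bvp}. For invasion it also
needs the structure and the boundary velocity of the saturated set. Concavity
serves to control the weak limit of $f(p_m)$, and the existence of a sharp
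threshold without it is left open there. Their second theorem
\cite[Theorem 1.12]{KM} describes the limit of traveling waves.

\subsection{Main results}
We reprove both theorems by working at finite $m$. The only results that we
quote are classical facts for a fixed $m$, listed in Section \ref{sec:fixed}.

\medskip
\paragraph{The sharp threshold.}
The following statement contains \cite[Theorem 1.5]{KM}. It also covers
non-concave $f$ and the balanced case $F(p_M)=0$.

\begin{theorem}\label{thm:main}
Let $f$ be a Lipschitz function satisfying \eqref{eq:f}. Then $L_0=\infty$ if
$F(p_M)\leq0$, and $\pi/\sqrt K\leq L_0<\infty$ if $F(p_M)>0$. Let
$(\rho_m,p_m)$ solve \eqref{eq:rho} with
\begin{equation}\label{eq:init}
p_m(\cdot,0)=p_M\chi_{(0,L)},\qquad 0<L<\infty,
\end{equation}
and let $(\rho_\infty,p_\infty)$ be any weak-$*$ limit point in
$L^\infty(\R\times\R_+)$.
\begin{itemize}
\item[(i)] If $L<L_0$, then $p_m\to0$ uniformly on $\R\times[\tau,T]$ whenever
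$0<\tau<T$, and $\rho_m(\cdot,t)\rightharpoonup e^{f(0)t}\chi_{(0,L)}$
weakly-$*$ for every $t>0$. In particular,
$$p_\infty=0,\qquad\rho_\infty(x,t)=e^{f(0)t}\chi_{(0,L)}(x).$$
\item[(ii)] If $L>L_0$, there is $\gamma>0$ such that $\rho_m\to1$ uniformly on
the cone $\{t>0,\ |x-L/2|\leq\gamma t\}$. In particular $\rho_\infty=1$ on this
cone, so that $\lim_{t\to\infty}\rho_\infty(x,t)=1$ for every $x\in\R$.
\end{itemize}
\end{theorem}

The idea for (i) is the following. By the definition of $L_0$, \emph{every}
solution of $u''+f(u)=0$ with $u(0)=M>0$ and $u'(0)=0$ is positive on
$(-L_0/2,L_0/2)$. Replace $f$ by $f+\eps$. The factor $m-1$ in \eqref{eq:p} then
allows us to lower $M$ from above $p_M$ to almost zero, in as short a time as we
like, and still have a supersolution. The pressure thus collapses before the mass
has had time to grow. For (ii), a single compactly supported steady state for
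$f-\eps$ is a subsolution when it is translated at any speed in
$[-\gamma,\gamma]$.

Several of these tools are borrowed. Perturbing $f$ by $\pm\eps$, so that the
factor $m-1$ absorbs all other terms, is the device used for the wave speed in the
proof of \cite[Theorem 1.12(ii)]{KM}; see also \cite{KP} for barriers in this
limit. Deforming a barrier through a family of steady states is a parabolic
version of the classical sweeping principle of Serrin. Placing a compactly
supported steady state below the initial datum goes back to Aronson and
Weinberger \cite{AW}, and is also the first step of the invasion proof in
\cite{KM}.

\medskip
\paragraph{Traveling waves.}
Let $\bar\rho_m(x-c_mt)$ be the monotone traveling wave of \eqref{eq:rho} whose
pressure satisfies $\bar p_m(-\infty)=p_M$ and $\bar p_m(+\infty)=0$. In the
monostable case we take the wave of minimal speed. When $c_m>0$, we translate it
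so that $\{\bar p_m>0\}=(-\infty,0)$. Following \cite{KM}, a \emph{limit wave} is
a triple $(\bar\rho,\bar p,c)$, with $\bar\rho$ and $\bar p$ non-increasing, such
that
\begin{equation}\label{eq:limtw}
\begin{cases}
-c\bar\rho'=\bar p''+\bar\rho f(\bar p)\ \mbox{ in }\mathcal D'(\R),
\qquad\bar p\,(1-\bar\rho)=0,\\
(\bar\rho,\bar p)(-\infty)=(1,p_M),\qquad(\bar\rho,\bar p)(+\infty)=(0,0).
\end{cases}
\end{equation}
If $F(p_M)>0$, put $Z(s):=\sqrt{2(F(p_M)-F(s))}$ and $c^*:=Z(0)$. Since
$0<Z(s)\leq C(p_M-s)$ on $[0,p_M)$, the relations
$$
\int_0^{h(x)}\frac{ds}{Z(s)}=-x\quad\mbox{for }x\leq0,\qquad
h(x)=0\quad\mbox{for }x\geq0
$$
define a continuous non-increasing function $h$ with $h(-\infty)=p_M$. The next
result is a quantitative form of \cite[Theorem 1.12]{KM}.

\begin{theorem}\label{thm:TW}
Let $f$ be a Lipschitz function satisfying \eqref{eq:f}, and let
$B:=\sqrt{2Ap_M}$.
\begin{itemize}
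\item[(i)] If $F(p_M)<0$, then for large $m$
$$c_m\leq-\frac{|F(p_M)|}{2B}\,(m-1)+\frac B2 .$$
If the waves are translated so that $\bar p_m(0)\leq\theta$ for a fixed
$\theta<p_M$, then $\bar p_m(x-c_mt)\to0$ locally uniformly in
$\R\times(0,\infty)$.
\item[(ii)] If $F(p_M)>0$, then $(\chi_{(-\infty,0)},h,c^*)$ is the only limit
wave up to translation. For large $m$ we have $c_m>0$ and
$$|c_m^2-2F(p_M)|\leq\frac{2B^2}{m-1}.$$
Moreover $\bar p_m\to h$ uniformly and $\bar\rho_m\to\chi_{(-\infty,0)}$
pointwise on $\R$.
\end{itemize}
\end{theorem}

\medskip
{\bf Outline of the paper:} Section \ref{sec:prelim} collects the facts that we
need about \eqref{eq:rho} and \eqref{eq:bvp}. Theorem \ref{thm:main} is proved in
Section \ref{sec:threshold}. Theorem \ref{thm:TW} is proved in Section
\ref{sec:TW}, which does not depend on Section \ref{sec:threshold}.

\section{Preliminaries: Fixed exponent and steady states}\label{sec:prelim}

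\subsection{The equation for fixed $m$}\label{sec:fixed}
From now on we translate \eqref{eq:init} so that the initial interval is
$I:=(-L/2,L/2)$. Equation \eqref{eq:rho} is the porous medium equation with the
locally Lipschitz source $\rho f(P_m(\rho))$. We use the following standard facts,
see \cite{Sacks,dPV,V}.
\begin{itemize}
\item[(a)] Bounded non-negative data give a unique bounded weak solution, and
ordered data give ordered solutions. The solution is continuous for $t>0$ and
classical where it is positive. If the datum has compact support, the support
stays bounded on bounded time intervals.
\item[(b)] If smooth bounded data $\rho^k_{in}\geq1/k$ decrease a.e.\ to
$\rho_m(\cdot,0)$, then the corresponding solutions $(\rho^k,p^k)$ are positive
and classical, and they converge to $(\rho_m,p_m)$ locally uniformly for $t>0$.
\end{itemize}
Since $f(p_M)=0$, comparison gives $0\leq p_m\leq p_M$, so $\rho_m$ is bounded
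uniformly in $m$. The weak formulation says that
\begin{equation}\label{eq:weak}
\frac d{dt}\int_\R\rho_m\varphi\,dx
=\int_\R\big(\rho_m^m\varphi''+\rho_mf(p_m)\varphi\big)\,dx
\end{equation}
for $\varphi\in C_c^\infty(\R)$. By (a) it also holds for $\varphi\equiv1$.
Furthermore,
\begin{equation}\label{eq:sym}
\rho_m(\cdot,t)\mbox{ and }p_m(\cdot,t)\mbox{ are even and non-increasing in }|x|.
\end{equation}
This is the usual reflection argument. Choose $\rho^k_{in}$ even and
non-increasing in $|x|$. Then $\rho^k$ is even by uniqueness. For $\lambda>0$, the
maximum principle on $\{x>\lambda\}$ gives $\rho^k(x,t)\leq\rho^k(2\lambda-x,t)$
there. Letting $k\to\infty$ yields \eqref{eq:sym}.

The waves in Theorem \ref{thm:TW} are those of Gilding and Kersner \cite{GK}, as
recalled in \cite[Theorems 1.7 and 1.8]{KM}. The following properties are used in
Section \ref{sec:TW} only.
\begin{itemize}
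\item[(c)] The profile $\bar p_m$ is continuous and non-increasing, and $c_m$ has
the sign of $\int_0^{p_M}s^{2/(m-1)}f(s)\,ds$. If $c_m<0$, then $\bar p_m>0$ on
$\R$. If $c_m>0$, then after a translation $\{\bar p_m>0\}=(-\infty,0)$ and
$\bar p_m'(0^-)=-c_m$.
\end{itemize}

\subsection{The stationary problem}
The next lemma is the classical time-map computation. It contains the first
assertion of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:bvp}
Let $u\not\equiv0$ solve \eqref{eq:bvp}, and let $M:=\max u$. Then
$\alpha<M<p_M$, $F<F(M)$ on $(0,M)$, and
\begin{equation}\label{eq:time}
\int_0^M\frac{ds}{\sqrt{2(F(M)-F(s))}}\leq\frac\ell2 .
\end{equation}
Moreover $L_0\geq\pi/\sqrt K$, and $L_0<\infty$ if and only if $F(p_M)>0$.
\end{lemma}

\begin{proof}
At a maximum point, $f(M)=-u''\geq0$. Equality would force $u\equiv M$ by ODE
uniqueness, so $\alpha<M<p_M$. We have $|u'|^2=2(F(M)-F(u))$, and at $x=0$ this
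gives $F(M)\geq0$. As $F$ is negative on $(0,\alpha]$ and increasing on
$[\alpha,p_M]$, it follows that $F<F(M)$ on $(0,M)$ and that $F(p_M)>0$. The rise
of $u$ from $0$ to $M$ and its return to $0$ each require a length at least equal
to the integral in \eqref{eq:time}, which proves that inequality. As in \cite{KM},
the bound $\int|u'|^2=\int uf(u)\leq K\int u^2$ and Poincar\'e's inequality give
$\ell\geq\pi/\sqrt K$.

Conversely, if $F(p_M)>0$, pick $M\in(\alpha,p_M)$ with $F(M)>0$. The solution of
$u''+f(u)=0$, $u(0)=M$, $u'(0)=0$ is even and has $u''(0)<0$. Since
$F(M)-F>0$ on $[0,M)$, it decreases to $0$ at a finite distance. Hence
$L_0<\infty$.
\end{proof}

\section{Extinction vs.\ invasion: Proof of Theorem \ref{thm:main}}
\label{sec:threshold}

\subsection{Extinction: Proof of Theorem \ref{thm:main} (i)}
We first show that a pressure which stays small at the ends of a subcritical
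interval quickly becomes small everywhere.

\begin{lemma}\label{lem:sweep}
Let $0<2b<L_0$ and $0<\delta<p_M$. There are $\kappa>0$ and $m_0$ such that, for
all $m\geq m_0$ and $t>\delta$,
$$
p_m(b,\cdot)<\kappa\ \mbox{ on }[t-\delta,t]\qquad\Longrightarrow\qquad
p_m(\cdot,t)<\delta\ \mbox{ on }\R .
$$
\end{lemma}

\begin{proof}
For $M\in[\delta,2p_M]$ and $\eps\geq0$, let $u_{M,\eps}$ be the even function
solving
$$u''+f(u)=-\eps,\qquad u(0)=M,\qquad u'(0)=0 .$$
Then $u_{M,0}>0$ on $[-b,b]$, since a first zero $a\in(0,b]$ would give a
non-trivial solution of \eqref{eq:bvp} with $\ell=2a<L_0$. Also
$u_{2p_M,0}\geq2p_M$, because $f<0$ above $p_M$. By continuous dependence on
$(M,\eps)$, we can fix $\eps>0$ and $\kappa>0$ such that, on $[-b,b]$,
$$
u_{M,\eps}\geq\kappa\ \mbox{ for all }M\in[\delta,2p_M],\qquad
u_{2p_M,\eps}>p_M .
$$
Let $M(s)$ decrease linearly from $2p_M$ at $s=t-\delta$ to $\delta$ at $s=t$, and
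set
$$w(x,s):=u_{M(s),\eps}(x)\qquad\mbox{in }Q:=[-b,b]\times[t-\delta,t].$$
Since $f$ is Lipschitz, so is $w$, with a constant $\Lambda$ independent of $m$
and $t$.

We have $p_m<w$ for $s=t-\delta$ and for $x=\pm b$. If this inequality fails
somewhere in $Q$, consider a contact point with the smallest time. It satisfies
$|x|<b$ and $s>t-\delta$. There $p_m=w\geq\kappa$, so $p_m$ is classical, and
$$\pa_tp_m\geq-\Lambda,\qquad\pa_xp_m=\pa_xw,\qquad\pa_{xx}p_m\leq\pa_{xx}w .$$
Equation \eqref{eq:p} then gives $-\Lambda\leq-(m-1)\kappa\eps+\Lambda^2$, which is
false for large $m$. Hence $p_m(0,t)<w(0,t)=\delta$, and we conclude by
\eqref{eq:sym}.
\end{proof}

The hypothesis of the lemma will come from a bound on the mass
$\mu_m(t):=\int\rho_m(x,t)\,dx$. Fix $L<L'<2b<L_0$ and $T>0$. Take any
$\delta\in(0,p_M)$ so small that $Le^{(A+KT)\delta}<L'$, and let $\kappa$, $m_0$ be
given by Lemma \ref{lem:sweep}. Since $\mu_m(0)\to L$ and $L'<2b$, all large
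$m\geq m_0$ satisfy
$$
\mu_m(0)\,e^{(A+KT)\delta}<L',\qquad P_m\Big(\frac{L'}{2b}\Big)<\kappa .
$$
Let $t_m$ be the largest time in $[0,T]$ such that $\mu_m\leq L'$ on $[0,t_m]$. For
$0<s\leq t_m$, \eqref{eq:sym} gives $2b\,\rho_m(b,s)\leq L'$, and therefore
$p_m(b,s)<\kappa$. By Lemma \ref{lem:sweep},
\begin{equation}\label{eq:small}
p_m(x,t)<\delta\qquad\mbox{for }x\in\R,\ \delta<t\leq t_m .
\end{equation}
Now use \eqref{eq:weak} with $\varphi\equiv1$. It gives $\mu_m'\leq A\mu_m$ at all
times, and $\mu_m'\leq K\delta\mu_m$ for $\delta<t\leq t_m$. Thus
$$\mu_m(t_m)\leq\mu_m(0)\,e^{(A+KT)\delta}<L',$$
and the continuity of $\mu_m$ forces $t_m=T$. As $\delta$ can be arbitrarily small,
\eqref{eq:small} shows that $p_m\to0$ uniformly on $\R\times[\tau,T]$ for every
$\tau>0$.

Finally, for $\varphi\in C_c^\infty(\R)$ and $t>0$, \eqref{eq:weak} yields
\begin{multline*}
e^{-f(0)t}\int_\R\rho_m(x,t)\varphi\,dx-\int_\R\rho_m(x,0)\varphi\,dx\\
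=\int_0^te^{-f(0)s}\int_\R\rho_m
\Big[\frac{m-1}m\,p_m\varphi''+\big(f(p_m)-f(0)\big)\varphi\Big]dx\,ds .
\end{multline*}
The right-hand side tends to zero by dominated convergence. Hence
$\rho_m(\cdot,t)\rightharpoonup e^{f(0)t}\chi_I$. \qed

\subsection{Invasion: Proof of Theorem \ref{thm:main} (ii)}
Since $L>L_0$, problem \eqref{eq:bvp} has a non-trivial solution for some
$\ell<L$. Let $M\in(\alpha,p_M)$ be its maximum. We raise $M$ slightly, to obtain a
strict subsolution with non-zero slope at its edges.

Set $\sigma:=f(M)/2>0$, and take $d>0$ so small that
$$
M_1:=M+d<p_M,\qquad f\geq\sigma\ \mbox{ on }[M,M_1],\qquad
\ell+4\sqrt{d/\sigma}<L .
$$
Let $\eps:=\sigma d/(2M_1)\leq\sigma/2$ and
$V(s):=2\int_s^{M_1}(f(r)-\eps)\,dr$. Then
$$
V(s)\geq
\begin{cases}
2(F(M)-F(s))+\sigma d&\mbox{for }0\leq s\leq M,\\
\sigma(M_1-s)&\mbox{for }M\leq s\leq M_1 .
\end{cases}
$$
By Lemma \ref{lem:bvp}, $V>0$ on $[0,M_1)$ and
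$$
a:=\int_0^{M_1}\frac{ds}{\sqrt{V(s)}}\leq\frac\ell2+2\sqrt{d/\sigma}<\frac L2 .
$$
The solution of
$$q''+f(q)=\eps,\qquad q(0)=M_1,\qquad q'(0)=0$$
is even and satisfies $q''(0)<0$ and $|q'|^2=V(q)$. It therefore decreases on
$[0,a]$ and vanishes at $\pm a$. We extend it by zero outside $[-a,a]$ and put
$\gamma:=\sqrt{V(0)}>0$.

Let $m>A/\eps$, $|c|\leq\gamma$ and $w(x,t):=q(x-ct)$. Wherever $w>0$,
\begin{align*}
\pa_tw-|\pa_xw|^2-(m-1)w\big(\pa_{xx}w+f(w)\big)
&=-cq'-|q'|^2-(m-1)\eps q\\
&\leq\tfrac12\big(\gamma^2-|q'|^2\big)-(m-1)\eps q\\
&=F(q)-m\eps q\leq(A-m\eps)q<0 .
\end{align*}
The positive solutions $p^k$ of Section \ref{sec:fixed}(b) lie strictly above $w$
at $t=0$, because $[-a,a]\subset I$ and $M_1<p_M$. If they did not stay strictly
above, there would be a first contact point, since $q$ has compact support. At that
point,
$$
w=p^k>0,\qquad\pa_tw\geq\pa_tp^k,\qquad\pa_xw=\pa_xp^k,\qquad
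\pa_{xx}w\leq\pa_{xx}p^k ,
$$
and \eqref{eq:p} would contradict the strict inequality above. Letting
$k\to\infty$, we get $p_m\geq w$. In particular $p_m(ct,t)\geq M_1$ for every
$|c|\leq\gamma$, that is,
$$M_1\leq p_m(x,t)\leq p_M\qquad\mbox{for }t>0,\ |x|\leq\gamma t .$$
Hence $\rho_m=\big(\frac{m-1}mp_m\big)^{1/(m-1)}\to1$ uniformly on this cone. \qed

\begin{remark}
By comparison, $p_m\to0$ for all data with $p_m(\cdot,0)\leq p_M\chi_{(0,L)}$ and
$L<L_0$. If in addition $\rho_m(\cdot,0)\rightharpoonup\rho_{in}$, the last step of
the proof of (i) gives $\rho_\infty=e^{f(0)t}\rho_{in}$. Thus the length
$\pi/\sqrt K$ in \cite[Proposition 1.6]{KM} can be replaced by the optimal length
$L_0$.
\end{remark}

\section{Traveling waves: Proof of Theorem \ref{thm:TW}}\label{sec:TW}

By Section \ref{sec:fixed}(c), $c_m$ has the sign of $F(p_M)\neq0$ for large $m$.
Write $p=\bar p_m$, $c=c_m$ and $z=-p'\geq0$. In $\{p>0\}$, equation \eqref{eq:p}
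becomes
\begin{equation}\label{eq:profile}
p''+f(p)=\frac{z(c-z)}{(m-1)p}.
\end{equation}
Multiplying by $p'$, we obtain
\begin{equation}\label{eq:E}
E'=\frac{z^2(z-c)}{(m-1)p},\qquad\mbox{where }E:=\frac12z^2+F(p).
\end{equation}
A perturbation of $E$ is evaluated at one well-chosen point in the proof of
\cite[Theorem 1.12(i)]{KM}. Here we integrate \eqref{eq:E} instead, which handles
both signs of $c$. Note that $z\to0$ along some sequences $x\to\pm\infty$, since
$\int z\,dx=p_M$.

\begin{proof}[Proof of Theorem \ref{thm:TW} (i) (negative speed)]
Since $c<0$, the function $E$ is non-decreasing on $\R$, with limits $F(p_M)$ at
$-\infty$ and $0$ at $+\infty$. Therefore
\begin{equation}\label{eq:z}
2\big(F(p_M)-F(p)\big)\leq z^2\leq-2F(p)\leq2Ap\leq B^2 .
\end{equation}
Integrating \eqref{eq:E} and using $z\,dx=-dp$, we find
$$
(m-1)|F(p_M)|=\int_\R\frac{z^2+|c|z}{p}\,z\,dx
\leq\int_0^{p_M}\Big(2A+|c|\sqrt{2A/s}\Big)ds=B^2+2B|c| .
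$$
This is the bound on $c_m$.

Now assume $p(0)\leq\theta$, fix $\delta>0$, and let
$J_m:=\{x\geq0\,;\ p(x)\geq\delta\}$. The only zero of $f$ in $[0,p_M)$ is $\alpha$,
and $F(\alpha)<F(p_M)$. The lower bound in \eqref{eq:z} thus gives
$z+|f(p)|\geq\nu$ on $J_m$, with $\nu>0$ independent of $m$. Split $J_m$ into at
most two intervals on which $f(p)$ has a fixed sign. On each of them
$|\int p''|\leq B$, so \eqref{eq:profile} yields
$$
\nu|J_m|\leq\int_{J_m}\big(z+|f(p)|\big)\,dx
\leq p_M+2B+\frac{(|c_m|+B)\,p_M}{(m-1)\,\delta}.
$$
Since $|c_m|\to\infty$, we get $|J_m|=o(|c_m|)$. On a compact subset of
$\R\times(0,\infty)$ and for large $m$, it follows that $x-c_mt>|J_m|$, and so
$\bar p_m(x-c_mt)<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TW} (ii) (positive speed)]
On $(-\infty,0)$ set $D:=E-c^2/2$, so that $D(0^-)=0$. Since
$z^2-c^2=2(D-F(p))$, identity \eqref{eq:E} reads
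$$
D'=\beta\,\big(D-F(p)\big),\qquad
0\leq\beta:=\frac{2z^2}{(m-1)\,p\,(z+c)}\leq\frac{2z}{(m-1)p}.
$$
Hence $|D|'\geq-\beta|F(p)|\geq2Ap'/(m-1)$ a.e. The function $|D|-2Ap/(m-1)$ is
then non-decreasing and vanishes at $0^-$, so it is non-positive. This gives
\begin{equation}\label{eq:D}
|z^2+2F(p)-c^2|\leq\frac{2B^2}{m-1}\qquad\mbox{in }(-\infty,0).
\end{equation}
Letting $x\to-\infty$ along a sequence on which $z\to0$, we obtain the estimate on
$c_m$.

Together with \eqref{eq:D}, that estimate gives $|z^2-Z(p)^2|\leq4B^2/(m-1)$. For
fixed $\theta\in(0,p_M)$, we deduce that $z/Z(p)\to1$ uniformly on
$\{0<p\leq\theta\}$. If $\bar p_m(x_m)=\theta$, then
$$
\int_0^\theta\frac{ds}{Z(s)}=\int_{x_m}^0\frac z{Z(p)}\,dx=(1+o(1))\,|x_m| ,
$$
that is, $x_m\to h^{-1}(\theta)$. All the profiles are monotone with values in
$[0,p_M]$, and $h$ is continuous, so $\bar p_m\to h$ uniformly. Since $h>0$ on
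$(-\infty,0)$ and $\bar p_m=0$ on $[0,\infty)$, we also get
$\bar\rho_m\to\chi_{(-\infty,0)}$ pointwise.

It remains to identify the limit waves. We have $h''+f(h)=0$ in $(-\infty,0)$ and
$h'(0^-)=-c^*$, so $(\chi_{(-\infty,0)},h,c^*)$ solves \eqref{eq:limtw}.
Conversely, let $(\bar\rho,\bar p,c)$ be a limit wave, translated so that
$\bar\rho=1$ for $x<0$ and $\bar\rho<1$ for $x>0$. By the equation,
$\bar p'+c\bar\rho$ is Lipschitz, so $\bar p$ is continuous and vanishes on
$[0,\infty)$. On $(-\infty,0)$ we have $\bar p''+f(\bar p)=0$ with
$\bar p(-\infty)=p_M$, whence $\bar p'=-Z(\bar p)$ and $\bar p=h$. The continuity of
$\bar p'+c\bar\rho$ at $0$ gives $c\,(1-\bar\rho(0^+))=c^*$, so $c>0$. For $x>0$ we
then have $\bar\rho'=-f(0)\bar\rho/c\geq0$. As $\bar\rho(+\infty)=0$, this forces
$\bar\rho=0$ there, and $c=c^*$.
\end{proof}

\end{document}
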